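\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
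\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wot}{\textsc{wot}}

\begin{document}

\title{Unique Preduals for Hardy Algebras of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hardy algebra of every product system of W*-correspondences
over $\bN^k$ has a strongly unique Banach space predual, with no restriction on
the coefficient algebra or on the correspondences. The same holds for the
algebras of finitely generated right-angled Artin monoids and for all free
semigroupoid algebras. We also give two general conditions under which a Banach
space predual of a non-selfadjoint operator algebra makes multiplication
weak-$*$ continuous. One of them extends Sakai's characterization of von Neumann
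algebras.
\end{abstract}
\maketitle

\section{Introduction}

By Sakai's Theorem \cite{Sakai}, the weak-$*$ topology of a von Neumann algebra
is determined by its norm. Ando \cite{Ando} proved the same for $H^\infty$, and
this has been extended to several noncommutative analogues. Ueda \cite{Ueda}
treated finite maximal subdiagonal algebras, and Blecher and Labuschagne
\cite{BL} the $\sigma$-finite ones. Davidson and Wright \cite{DW} treated free
semigroup algebras, in particular the noncommutative analytic Toeplitz algebras
$\fL_n$. Kennedy and Yang \cite{KY} then dealt with all quotients of $\fL_n$ by
weak-$*$ closed ideals. These algebras behave like $H^\infty$ in one variable,
and most of the proofs rest on a Lebesgue decomposition of the dual space. For
commuting variables, even the case of $H^\infty(\bD^2)$ is recorded as open in
\cite{DW}.

In this paper we settle the problem for noncommutative Hardy algebras in any
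finite number of variables. We show that \textit{the Hardy algebra of every
product system of W*-correspondences over $\bN^k$ has a strongly unique predual}
(Theorem~\ref{T:main}). For $k=1$ these are the algebras of Muhly and Solel
\cite{MS}. For general $k$ they include the algebras of all higher rank graphs
\cite{KP}, the analytic crossed products of von Neumann algebras by commuting
unital normal endomorphisms, and the tensor products
\[
 \fM\,\bar\otimes\,H^\infty(\bD^d)\,\bar\otimes\,\fL_{n_1}\bar\otimes\cdots
 \bar\otimes\,\fL_{n_r}
\]
for an arbitrary von Neumann algebra $\fM$. We need no separability, finite
alignment or faithfulness hypothesis. The proof also covers right-angled Artin
monoids. Together with the structure theorem of Davidson, Dor-On and Li
\cite{DDL}, it covers every free semigroupoid algebra, and so recovers the main
theorem of \cite{DW}. The rank has to be finite (Example~\ref{E:infinite}).

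The difficulty is that a Banach space predual need not respect the product.
Blecher and Magajna \cite{BM1} proved that multiplication is weak-$*$ continuous
for every \textit{operator space} predual. This applies to all preduals of a
uniform algebra, and gives a shorter route to the special case of the polydisk.
But they also found a unital operator algebra with a Banach space predual for
which multiplication is discontinuous \cite{BM2}. Thus Sakai's characterization
of von Neumann algebras has no general non-selfadjoint analogue without matrix
norms.

We use neither matrix norms nor a Lebesgue decomposition to prove the main
theorem. We show instead that every contractive projection of $\fA^{**}$ onto
$\fA$ annihilates the elements which vanish to infinite order in one of the
variables. Where the product system branches, this comes from testing the norm
against partial isometries with orthogonal ranges, an idea that we take from
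\cite[Lemma~3.1]{DW}. What remains is governed by a single partial isometry,
and there we use positivity.

The same two devices apply to algebras with no grading. We show that if $\fA$
contains two isometries with orthogonal ranges, then all left multiplications
are continuous for every predual. We also show that a semiprime algebra which
is spanned by the unitary operators it contains is isometrically a weak-$*$
closed operator algebra as soon as it is a dual Banach space. Every unital
C*-algebra satisfies these last hypotheses.

We refer to Godefroy \cite{Go} for the Banach space theory of unique preduals,
and to \cite{BLM} for duality of operator algebras.

\section{Background}

An operator algebra will be a norm closed subalgebra $\fA$ of $\B(\H)$
containing $I$. A \textit{predual} of $\fA$ is a closed subspace $E$ of $\fA^*$
such that the natural map of $\fA$ into $E^*$ is isometric and onto. The
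predual is \textit{strongly unique} if there is exactly one such subspace. If
one predual contains another, they are equal. So when $\fA$ is weak-$*$ closed
in $\B(\H)$, it is enough to show that each predual consists of weak-$*$
continuous functionals.

\begin{eg}\label{E:infinite}
The algebra $H^\infty(\bT^\infty)$ of the infinite polydisk does not have a
strongly unique predual. It may be identified with the algebra of bounded
holomorphic functions on the open unit ball of $c_0$ \cite{CG}. Each such
function extends, with the same norm, to a holomorphic function on the open unit
ball of $\ell^\infty$ which is continuous in the product topology on every
smaller ball \cite{DG,Din}. Let $m$ be an automorphism of $\bD$ with
$m(0)\ne0$. Composition with $(m,m,\dots)$ is then an isometric automorphism
$\alpha$ of the algebra. The coordinate functions $z_j$ tend weak-$*$ to $0$,
while $\alpha(z_j)$ tends to $m(0)$. Hence $\alpha^*$ carries the standard
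predual to a different one.
\end{eg}

We regard $\B(\H)$ as a C*-subalgebra of the von Neumann algebra $\B(\H)^{**}$.
For a subspace $\fX$ of $\B(\H)$, we write $\fX^{\perp\perp}$ for its weak-$*$
closure there, and we identify $\fA^{**}$ with $\fA^{\perp\perp}$. A predual $E$
determines a contractive projection $Q_E$ of $\fA^{**}$ onto $\fA$ by
\[
 \phi(Q_E(X))=\ip{X,\phi}\qquad(\phi\in E,\ X\in\fA^{**}).
\]
Its kernel is $E^\perp$. A bounded operator $T$ on $\fA$ is
$\sigma(\fA,E)$ continuous if and only if $T^{**}$ leaves this kernel invariant.

Throughout, $Q$ denotes a contractive projection of $\fA^{**}$ onto $\fA$, and
its values are regarded as operators on $\H$. The first lemma is known. Part (2)
is Tomiyama's argument, in the form used in \cite{BM1}.

\begin{lem}\label{L:basic}
Let $X\in\fA^{**}$.
\begin{enumerate}
\item If $\re X\ge0$, then $\re Q(X)\ge0$.
\item If $P\in\fA$ is an orthogonal projection, then $Q(PX)=PQ(X)$ and
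$Q(XP)=Q(X)P$. Hence $Q$ is a bimodule map over every von Neumann algebra
contained in $\fA$.
\end{enumerate}
\end{lem}

\begin{proof}
For a unit vector $\xi$, the functional $X\mapsto\ip{Q(X)\xi,\xi}$ has norm one
and takes the value $1$ at $I$. So it extends to a state on $\B(\H)^{**}$, which
proves (1).

Put $B=P^\perp Q(PX)$. For $t>0$ we have $(1+t)B=P^\perp Q(PX+tB)$. Therefore
$(1+t)^2\|B\|^2\le\|X\|^2+t^2\|B\|^2$, and so $B=0$. Likewise
$PQ(P^\perp X)=0$, and the two identities give $Q(PX)=PQ(X)$. The argument on
the right is symmetric.
\end{proof}

The next lemma says that $Q$ preserves orthogonality of ranges, and that it acts
in the same way on equivalent orthogonal ranges.

\begin{lem}\label{L:orth}
Let $V\in\fA$ be a partial isometry whose initial projection $P=V^*V$ belongs to
$\fA$, and let $X\in\fA^{**}$.
\begin{enumerate}
\item If $V^*X=0$, then $V^*Q(X)=0$.
\item If $V'\in\fA$ satisfies $V'^*V'=P$ and $V^*V'=0$, then
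\[ V^*Q(VX)=V'^*Q(V'X). \]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we may suppose that $\|X\|\le1$. Put $B=Q(X)$. As $V^*X=0$,
\[
 \|V+\lambda XP\|^2\le1+|\lambda|^2\quad(\lambda\in\bC)
 \qquad\text{and}\qquad \|V+XP^\perp\|\le1 .
\]
By Lemma~\ref{L:basic}, these inequalities hold with $B$ in place of $X$. The
first gives $|1+\lambda\ip{B\xi,V\xi}|^2\le1+|\lambda|^2$ for every unit vector
$\xi\in P\H$. Letting $\lambda\to0$ in all directions, we get
$\ip{V^*B\xi,\xi}=0$. Hence $V^*BP=0$. The second gives
$VV^*+BP^\perp B^*\le I$, and hence $V^*BP^\perp=0$.

For (2), apply (1) to the partial isometry $(V+V')/\sqrt2$ and the element
$(V-V')X$. This yields $(V+V')^*Q(VX-V'X)=0$. The cross terms $V^*Q(V'X)$ and
$V'^*Q(VX)$ vanish by (1).
\end{proof}

We will need some standard facts about W*-modules \cite{Pas}. Let $\fM$ be a
von Neumann algebra on $\H$, and let $\fX\subset\B(\H)$ be a weak-$*$ closed
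right $\fM$-module with $\fX^*\fX\subset\fM$. The partial isometry in the polar
decomposition of an element of $\fX$ lies in $\fX$; we call it the
\textit{polar part}. If $\fY$ is a weak-$*$ closed submodule, then
$\fX=\fY+\{Y\in\fX:Y^*\fY=0\}$. Such modules have unique preduals \cite{EOR}. We
need a version of this for a module sitting inside a larger algebra.

\begin{lem}\label{L:module}
Let $E$ be a predual of $\fA$. Suppose that $\fM\subset\fA$ is a von Neumann
algebra on $\H$, and that $\fX$ is a subspace of $\fA$ with
$\fX^*\fX\subset\fM$. Then every $\phi\in E$ is continuous on $\fX$ in the
weak-$*$ topology of $\B(\H)$.
\end{lem}

\begin{proof}
Fix $Y\in\fX$, and let $P_\alpha\uparrow P$ be projections in $\fM$. By
Lemma~\ref{L:basic}, right multiplication by $P-P_\beta$ is $\sigma(\fA,E)$
continuous. So each $\sigma(\fA,E)$ cluster point $B$ of the net $Y(P-P_\alpha)$
satisfies $B=B(P-P_\beta)$ for all $\beta$, and hence is $0$. By compactness,
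$\phi(YP_\alpha)\to\phi(YP)$. Thus $M\mapsto\phi(YM)$ is completely additive on
$\fM$, and therefore normal \cite[Corollary~III.3.11]{Tak}.

Let $z\in\fM^{**}$ be the central projection which supports the normal
functionals. We have shown that $\phi(Y)=\ip{Yz,\phi}$. Extend $\phi$ to
$\B(\H)$. The polar decomposition of the extension provides a positive
functional $\omega$ such that $|\ip{X,\phi}|^2\le\ip{X^*X,\omega}$ for all
$X\in\fA^{**}$. Hence
\[
 |\phi(Y)|^2\le\ip{zY^*Y,\omega}\qquad(Y\in\fX).
\]
The functional $M\mapsto\ip{zM,\omega}$ is normal on $\fM$. So $\phi$ is
$\sigma$-strongly continuous on $\fX$, and therefore weak-$*$ continuous.
\end{proof}

\section{Hardy Algebras of Product Systems}

We first isolate the properties that the proof uses. Let
$\bN=\{0,1,2,\dots\}$, let $k$ be finite, and let
$\H=\bigoplus_{n\in\bN^k}\H_n$. For $t\in\bT^k$, let $U_t$ be the unitary which
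acts on $\H_n$ as the scalar $t^n$. Put $\gamma_t(T)=U_tTU_t^*$ and
\[
 \Phi_n(T)=\int_{\bT^k}t^{-n}\gamma_t(T)\,dt\qquad(n\in\bZ^k).
\]
All integrals are with respect to normalized Haar measure. Integrating over the
$i$th coordinate circle alone gives maps $\Psi^i_m$ for $m\in\bZ$. We say that
$T$ has \textit{$i$-degree} $m$ if $\Psi^i_m(T)=T$. These maps are weak-$*$
continuous contractions on $\B(\H)$, and $T$ is the weak-$*$ limit of the
Ces\`aro means of $\sum\Phi_n(T)$.

\begin{defn}\label{D:Fock}
A \textit{Fock algebra of rank $k$} is a weak-$*$ closed, $\gamma$-invariant
operator algebra $\fA$ on $\H$ with the following properties, where
$\fA_n=\Phi_n(\fA)$ and $\fM=\fA_0$.
\begin{enumerate}
\item $\fA_n=0$ unless $n\in\bN^k$, and $\fA_n^*\fA_n\subset\fM$ for all $n$.
In particular, $\fM$ is a von Neumann algebra.
\item For each $i$, there is a weak-$*$ closed, $\gamma$-invariant
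$\fM$-bimodule $\fF\subset\fA$, consisting of operators of $i$-degree one, such
that $\fF^*\fF\subset\fM$, the span of $\fF\fA$ is weak-$*$ dense in
$\fA\cap\ker\Psi^i_0$, and the span of $\fF\H$ is dense in
$\bigoplus_{n_i\ge1}\H_n$.
\end{enumerate}
\end{defn}

\begin{eg}
A \textit{product system} over $\bN^k$ is a family $(\X_n)_{n\in\bN^k}$ of
W*-correspondences over a von Neumann algebra $M=\X_0$, with associative
identifications $\X_m\otimes_M\X_n=\X_{m+n}$; see \cite{MS,Sol}. Represent $M$
faithfully and normally on $\K$, and put $\H_n=\X_n\otimes_M\K$. Each
$x\in\X_m$ defines a creation operator $L_x\xi=x\otimes\xi$ on $\H$. The
\textit{Hardy algebra} of the system is the weak-$*$ closed span of these
operators.

The map $x\mapsto L_x$ is a weak-$*$ continuous isometry on $\X_n$, so its range
is $\fA_n$. Also $L_x^*L_y=L_{\ip{x,y}}$ for $x,y\in\X_n$, which gives (1).
Let $e_i$ be the $i$th generator of $\bN^k$. Since
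$\X_{e_i}\otimes_M\X_n=\X_{n+e_i}$, property (2) holds with $\fF=\fA_{e_i}$.
So every such Hardy algebra is a Fock algebra. If $\Lambda$ is a higher rank
graph, $M=\ell^\infty(\Lambda^0)$, and $\X_n$ is generated by the paths of
degree $n$, we obtain the algebra $\fL_\Lambda$ of \cite{KP}.
\end{eg}

\begin{eg}
A right-angled Artin monoid $\Gamma$ has generators $s_1,\dots,s_k$, subject only
to the relations that certain pairs commute. Grade $\ell^2(\Gamma)$ by the
number of occurrences of each generator, and let $\fA$ be the weak-$*$ closed
span of the left translations $L_p$. We use two standard properties of these
monoids \cite{DR}. The left divisors of a given element are determined by their
degrees. Also, an element in which $s_i$ occurs has a least left divisor in
which $s_i$ occurs, and it occurs there exactly once.

The first property shows that $L_p^*L_q=0$ for distinct $p,q$ of the same
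degree, which gives (1). The second shows that the isometries $L_p$, as $p$ runs
over these least divisors, have pairwise orthogonal ranges. Their closed span
$\fF$ satisfies (2).
\end{eg}

Fock algebras of rank $0$ are von Neumann algebras. The spatial tensor product
of two Fock algebras is again one: the ranks add, and each $\fF$ is tensored
with the degree zero part of the other factor.

Now fix a Fock algebra $\fA$, a contractive projection $Q$ of $\fA^{**}$ onto
$\fA$, and an index $i$ with its bimodule $\fF$. Write $\Psi_m=\Psi^i_m$, and put
\[
 \fJ_m=\{A\in\fA:\Psi_j(A)=0\text{ for }j<m\},\qquad
 \H^m=\bigoplus_{n_i\ge m}\H_n .
\]
Let $\fF_m$ be the weak-$*$ closed span of the products of $m$ elements of $\fF$,
with $\fF_0=\fM$. Then $\fF_m^*\fF_m\subset\fM$. By Definition~\ref{D:Fock}(2),
we have $\fF^*\fJ_1\subset\fA$. Comparing $i$-degrees, we see that
$\fF_m^*\fJ_{m+j}\subset\fJ_j$, and that $\fF\H^j$ has dense span in $\H^{j+1}$.
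Define
\[
 \fW=\bigcap_{m\ge1}\fJ_m^{\perp\perp}\subset\fA^{**}.
\]
This is an $\fA$-bimodule, and $\fF_m^*\fW\subset\fW$ for all $m$.

Our aim is to show that $Q(\fW)=0$. \textit{In the next three lemmas, we suppose
that this is false.} There is then a largest integer $\ell\ge0$ such that
$Q(\fW)\subset\fJ_\ell$. Fix $n\in\bN^k$ with $n_i=\ell$ such that
\[
 \fB:=\Phi_n(Q(\fW))\ne0 .
\]
By Lemma~\ref{L:basic}, $\fB$ is an $\fM$-bimodule contained in $\fA_n$.

\begin{lem}\label{L:branch}
Let $0\le m'<m$. Suppose that $Y\in\fF_m$ and $Y'\in\fF_{m'}$ are partial
isometries with the same initial projection and orthogonal ranges. Then
$Y^*\fB=0$. In particular, $\fB^*P\fF_mP^\perp=0$ for all $m\ge1$ and all
projections $P\in\fM$.
\end{lem}

\begin{proof}
Let $X\in\fW$. Then $Y^*X$, $YY^*X$ and $Y'Y^*X$ belong to $\fW$. The two parts
of Lemma~\ref{L:orth} give
\[
 Y^*Q(X)=Y^*Q(YY^*X)=Y'^*Q(Y'Y^*X).
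\]
Apply $\Psi_{\ell-m}$. The right side becomes
$Y'^*\Psi_{\ell-m+m'}(Q(Y'Y^*X))$, which is zero by the choice of $\ell$. Hence
$Y^*\Psi_\ell(Q(X))=0$. The pair $\gamma_t(Y),\gamma_t(Y')$ satisfies the same
hypotheses. So $Y^*\gamma_t^{-1}(\Psi_\ell(Q(X)))=0$ for all $t\in\bT^k$.
Integrating against $t^n$, we obtain $Y^*\Phi_n(Q(X))=0$.

For the last assertion, let $Y$ be the polar part of an element of
$P\fF_mP^\perp$. Its range lies in $P\H$, and $Y^*Y\le P^\perp$. So we may take
$Y'=Y^*Y\in\fF_0$.
\end{proof}

This leaves only one direction in which the operators in $\fB$ can map.

\begin{lem}\label{L:V}
There is a partial isometry $V\in\fF$ which commutes with $\fM$, such that
$B\H^m\subset V^m\H$ for all $B\in\fB$ and $m\ge2$.
\end{lem}

\begin{proof}
Let $\fG$ be the weak-$*$ closed right submodule of $\fF$ generated by the sets
$P\fF P^\perp$, as $P$ runs over the projections in $\fM$. Put
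$\fZ=\{Y\in\fF:Y^*\fG=0\}$. If $Y\in\fZ$, then $P^\perp Y^*PYP^\perp=0$, so
$PYP^\perp=0$ for every $P$. Thus the elements of $\fZ$ commute with $\fM$.

A partial isometry $Y\in\fZ$ therefore has a central initial projection $C$, and
$Y=CY$. Partial isometries in $\fZ$ with orthogonal initial projections
consequently have orthogonal ranges, and may be summed. Summing a maximal such
family, we find a partial isometry $V_1\in\fZ$ whose initial projection $C_1$
satisfies $\fZ=\fZ C_1$. In the same way, the submodule
$\fZ'=\{Y\in\fZ:V_1^*Y=0\}$ contains a partial isometry $V_2$ whose initial
projection $C_2\le C_1$ satisfies $\fZ'=\fZ'C_2$. Put
\[
 V=V_1(C_1-C_2)\qquad\text{and}\qquad\fY=V_1C_2\fM+\fZ'.
\]
Then $\fF=V\fM+\fY+\fG$. We have $V^*\fG=0$. As $\fY=C_2\fY$, we also have
$V\fY=0$ and $V^*\fY=0$.

Since $V^jP\fF P^\perp\subset P\fF_{j+1}P^\perp$, Lemma~\ref{L:branch} shows that
\begin{equation}\label{E:G}
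 \fB^*V^j\fG=0\qquad(j\ge0).
\end{equation}
We claim that also
\begin{equation}\label{E:Y}
 \fB^*\fY\fF=0 .
\end{equation}
Let $Y\in\fF$, and let $Y_0$ belong to $V_1C_2\fM$ or to $\fZ'$. The operator
$Y_0YC_2^\perp$ lies in $C_2\fF_2C_2^\perp$, so $\fB^*$ annihilates it. The polar
part of $Y_0YC_2$ lies in $\fF_2$ and has initial projection $R\le C_2$. Put
$Y'=V_2R$ in the first case and $Y'=V_1R$ in the second. Then $Y'\in\fF_1$ has
initial projection $R$, and its range is orthogonal to that of $Y_0$. So
$\fB^*Y_0YC_2=0$ by Lemma~\ref{L:branch}. This proves \eqref{E:Y}.

Let $m\ge2$. Apply the decomposition of $\fF$ repeatedly, using $V\fY=0$. It
shows that $\H^m$ is the closed span of $V^m\H$ and of the sets
\[
 \fY\H^{m-1}\qquad\text{and}\qquad V^j\fG\H^{m-j-1}\quad(0\le j<m).
\]
The displayed sets are orthogonal to $V^m\H$. By \eqref{E:G} and \eqref{E:Y},
they are also orthogonal to the range of each $B\in\fB$. Since
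$B\H^m\subset\H^m$, the lemma follows.
\end{proof}

Put $Z=V^*V$. This is a central projection of $\fM$, and $V=ZVZ$. We now bring
in positivity.

\begin{lem}\label{L:ineq}
Let $X\in\fW$ and $B=\Phi_n(Q(X))$. Let $A=Z+a_1V+a_2V^2$, where
$a_1,a_2\in\bC$. Then for all $\xi\in\H$, $\eta\in Z\H$ and $s>0$,
\[
 2|\ip{B\xi,\eta}|\le\|X\|\Big(s\big(\|\xi\|^2+\|\eta\|^2\big)
 +s^{-1}\big(\|A\xi\|^2+\|A\eta\|^2\big)\Big).
\]
\end{lem}

\begin{proof}
We may suppose that $\|X\|=1$. Fix $s$, and put
$p_A(\xi)=s\|\xi\|^2+s^{-1}\|A\xi\|^2$. Say that $T\in\B(\H)$ is
\textit{dominated by $A$} if
\[
 2|\ip{T\xi,\eta}|\le p_A(\xi)+p_A(\eta)\qquad(\xi,\eta\in\H).
\]
The operators dominated by $A$ form a weak-$*$ closed absolutely convex set.
Also, if $T$ is dominated by $\gamma_t(A)$, then $\gamma_t^{-1}(T)$ is dominated
by $A$.

Because $V$ is an isometry on $Z\H$, the operator $A^*A$ is the real part of a
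linear combination of $Z$, $V$ and $V^2$. Moreover $A^*X\in\fW$, and
\[
 sI+s^{-1}A^*A-2\re(\lambda A^*X)\ge0\qquad(|\lambda|=1).
\]
So Lemma~\ref{L:basic}(1) gives $2|\ip{Q(A^*X)\xi,\xi}|\le p_A(\xi)$. Replace
$\xi$ by $\xi+\lambda\eta$ and integrate against $\lambda$. This shows that
$Q(A^*X)$ is dominated by $A$.

The same argument applies with $\gamma_t(V)$ in place of $V$. Take $t$ in the
$i$th coordinate circle, with coordinate $\lambda$. We see that $A$ dominates
\[
 \gamma_t^{-1}\Big(ZQ(X)+\bar a_1\bar\lambda\,Q(V^*X)
 +\bar a_2\bar\lambda^2\,Q(V^{*2}X)\Big).
\]
Integrate against $\lambda^\ell$. The last two terms contribute multiples of
$\Psi_{\ell-1}(Q(V^*X))$ and $\Psi_{\ell-2}(Q(V^{*2}X))$, which vanish by the
choice of $\ell$. So $A$ dominates $Z\Psi_\ell(Q(X))$.

This conclusion too holds with $\gamma_t(V)$ in place of $V$, for any
$t\in\bT^k$. Hence $A$ dominates $\gamma_t^{-1}(Z\Psi_\ell(Q(X)))$ for all $t$.
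Integrating against $t^n$ shows that $A$ dominates $ZB$.
\end{proof}

\begin{prop}\label{P:kill}
Every contractive projection $Q$ of $\fA^{**}$ onto a Fock algebra $\fA$
annihilates $\fW$.
\end{prop}

\begin{proof}
Suppose not, and keep the notation above. Take a non-zero element of $\fB$.
Multiply it on the right by $Z$ or $Z^\perp$, and then by a suitable bounded
Borel function of its absolute value. We obtain a non-zero partial isometry
$B=\Phi_n(Q(X))$, with $X\in\fW$, whose initial projection $R\in\fM$ satisfies
$R\le Z$ or $R\le Z^\perp$.

Fix $N\ge2$ and $\ep>0$. We claim that there is a unit vector $\xi\in R\H^N$ with
$\|(Z-V)\xi\|\le\ep$. If $R\le Z$, choose a unit vector $\xi_0$ in one of the
spaces $R\H_m$. The vectors $V^j\xi_0$ are orthonormal and lie in $R\H$. So
\[
 \xi=J^{-1/2}\sum_{j=N}^{N+J-1}V^j\xi_0
\]
has the required properties when $J\ge2/\ep^2$.

If $R\le Z^\perp$, then $Z-V$ vanishes on $R\H$, and we only need $R\H^N\ne0$.
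Since $B^*\H^{N+\ell}\subset R\H^N$, the alternative is that $B^*\H^{N+\ell}=0$.
In that case $B^*\fJ_{N+\ell}=0$, whence $B^*X=0$. Lemma~\ref{L:orth} then gives
$B^*Q(X)=0$. Applying $\Phi_0$ yields $B^*B=0$, which is false. This proves the
claim.

By Lemma~\ref{L:V}, we have $B\xi=V^N\eta$ for a unit vector $\eta\in Z\H$. For
$\zeta\in\bT$, define
\[
 \eta_\zeta=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\zeta^jV^{N+j}\eta
 \qquad\text{and}\qquad A_\zeta=(Z-\zeta V)(Z-V).
\]
Each $V^{N+j}\eta$ is a unit vector. So by Parseval's identity,
\[
 \int\ip{B\xi,\eta_\zeta}\,d\zeta=1,\quad
 \int\|\eta_\zeta\|^2d\zeta\le N,\quad
 \int\|(Z-\zeta V)\eta_\zeta\|^2d\zeta=\frac2N .
\]
The two factors of $A_\zeta$ commute and have norm at most $2$. Therefore
$\|A_\zeta\xi\|\le2\ep$ and $\int\|A_\zeta\eta_\zeta\|^2d\zeta\le8/N$.

Apply Lemma~\ref{L:ineq} to $A_\zeta$ and the vectors $N^{1/2}\xi$ and
$N^{-1/2}\eta_\zeta$, with $s=N^{-3/2}$. Integrating over $\zeta$, we get
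\[
 2\le\|X\|\Big(N^{-3/2}(N+1)+N^{3/2}\big(4N\ep^2+8N^{-2}\big)\Big).
\]
Letting $\ep\to0$ gives $2\le10\|X\|N^{-1/2}$. As $X$ does not depend on $N$,
this is a contradiction.
\end{proof}

\begin{thm}\label{T:main}
Every Fock algebra of finite rank has a strongly unique predual. In particular,
this holds for the Hardy algebra of every product system of W*-correspondences
over $\bN^k$, and for the algebra of every finitely generated right-angled Artin
monoid.
\end{thm}

\begin{proof}
Write $\fW^i$ for the space $\fW$ associated to the index $i$, and regard
$\Psi^i_m$ as an operator on $\fA$. As $\fJ_m$ is the range of the projection
$\operatorname{id}-\sum_{0\le j<m}\Psi^i_j$, we have
$\fW^i=\bigcap_{m\ge0}\ker(\Psi^i_m)^{**}$. Let $F$ be the space of functionals
in $\fA^*$ which annihilate every $\fW^i$. Since all the maps $\Psi^j_m$ commute,
$F$ is invariant under composition with each of them.

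Fix $i$, and consider the Ces\`aro means
$\Sigma_N=\sum_{0\le m<N}(1-\frac mN)\Psi^i_m$, which are contractions on $\fA$.
For $X\in\fA^{**}$ and $N>m$,
\[
 (\Psi^i_m)^{**}(X-\Sigma_N^{**}X)=\tfrac mN(\Psi^i_m)^{**}X .
\]
So all weak-$*$ cluster points of the bounded sequence $X-\Sigma_N^{**}X$ lie in
$\fW^i$. It follows that $\psi\circ\Sigma_N$ converges weakly to $\psi$ for every
$\psi\in F$. Hence $\psi$ is in the norm closed span of the functionals
$\psi\circ\Psi^i_m$, $m\ge0$. Using this for $i=1,\dots,k$ in turn, we see that
$\psi$ is in the norm closed span of the functionals $\psi\circ\Phi_n$,
$n\in\bN^k$.

Now let $E$ be a predual of $\fA$, and let $\phi\in E$.
Proposition~\ref{P:kill}, applied to $Q_E$, shows that $\phi\in F$. By
Lemma~\ref{L:module}, $\phi$ is weak-$*$ continuous on each $\fA_n$. So each
$\phi\circ\Phi_n$ is weak-$*$ continuous, and therefore so is $\phi$. Thus $E$ is
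contained in the standard predual, and hence equals it.
\end{proof}

In rank one we can pass from the Fock representation of a graph to an arbitrary
one. A \textit{free semigroupoid algebra} is the \wot-closed algebra generated by
a non-degenerate Toeplitz--Cuntz--Krieger family of a countable directed graph.
Graphs with one vertex give the free semigroup algebras.

\begin{cor}
Every free semigroupoid algebra $\fS$ has a strongly unique predual.
\end{cor}

\begin{proof}
Let $\fN$ be the von Neumann algebra generated by $\fS$. The structure theorem
\cite[Theorem~6.15]{DDL} provides a projection $P\in\fS$ with $\fS P=\fN P$ and
with the following property. If $P\ne I$, then $\fS P^\perp$ is isometrically
isomorphic and weak-$*$ homeomorphic to the algebra $\fL_{G'}$ of a subgraph
$G'$, which is a Fock algebra of rank one.

Let $E$ be a predual of $\fS$. By Lemma~\ref{L:basic}, $\fS P^\perp$ is
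$\sigma(\fS,E)$ closed. So the restrictions of the elements of $E$ form a predual
of $\fS P^\perp$, and they are weak-$*$ continuous by Theorem~\ref{T:main}. The
restrictions to $\fS P$ are weak-$*$ continuous by Lemma~\ref{L:module}, applied
with $\fM=P\fN P+\bC P^\perp$. Hence every element of $E$ is weak-$*$ continuous.
\end{proof}

\section{Operator algebras with many isometries}

In this section, $\fA$ is any operator algebra with a predual $E$, and $Q=Q_E$.
We do not assume that $\fA$ is weak-$*$ closed in $\B(\H)$. Multiplication can
fail to be $\sigma(\fA,E)$ continuous even when $\fA$ is commutative
\cite[Theorem~3.2]{BM2}. We show that suitable isometries in $\fA$ prevent this.

\begin{thm}
If $\fA$ contains two isometries with orthogonal ranges, then left
multiplication by every element of $\fA$ is $\sigma(\fA,E)$ continuous.
\end{thm}

\begin{proof}
For an isometry $W\in\fA$, put $Q_W(X)=W^*Q(WX)$. By Lemma~\ref{L:orth},
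$Q_W=Q_{W'}$ whenever $W$ and $W'$ have orthogonal ranges.

Let $S,T\in\fA$ be any isometries with orthogonal ranges. For $|t|<1$, put
\[
 S_t=(S-t)(I-\bar tS)^{-1}\quad\text{and}\quad
 T_t=(1-|t|^2)^{1/2}(I-\bar tS)^{-1}T .
\]
These are isometries in $\fA$. Their ranges are orthogonal, because
$S^*-\bar t=S^*(I-\bar tS)$. Since $T_t^*(S-t)=0$, Lemma~\ref{L:orth} gives
\[
 T^*(I-tS^*)^{-1}\big(Q(SX)-tQ(X)\big)=0\qquad(X\in\fA^{**}).
\]
The coefficient of $t$ in this power series is $T^*(Q_S(X)-Q(X))$. As $Q_S=Q_T$,
we have shown that
\begin{equation}\label{E:companion}
 W^*\big(Q_W(X)-Q(X)\big)=0
\end{equation}
for every isometry $W\in\fA$ whose range is orthogonal to that of another
isometry in $\fA$.

Fix $t\ne0$. Consecutive members of the list $S_t,\ T_tS,\ T^2,\ S$ have
orthogonal ranges. So $Q_{S_t}=Q_S$. By \eqref{E:companion}, the operator
$D=Q_S(X)-Q(X)$ satisfies $S^*D=0$ and $S_t^*D=0$. The second equation says that
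$(S^*-\bar t)D=0$, and hence $D=0$. Thus $Q_S=Q$.

This applies to each of the isometries $W_j=S^jT$, which have pairwise
orthogonal ranges. So $W_j^*Q(\sum_iW_iX_i)=Q(X_j)$ for
$X_1,\dots,X_m\in\fA^{**}$. It follows that
\[
 \Big\|\sum_jQ(X_j)^*Q(X_j)\Big\|\le\Big\|\sum_jW_jX_j\Big\|^2
 =\Big\|\sum_jX_j^*X_j\Big\|.
\]
Taking weak-$*$ cluster points in $\fA^{**}$, we conclude that the contractive
columns of length $m$ over $\fA$ form a $\sigma(\fA,E)$ closed set.

Give $\fA$ a new operator space structure by the isometric embedding
$A\mapsto\bigoplus_{\|\xi\|=1}A\xi$, where $A\xi$ is viewed in $\B(\bC,\H)$. The
new norm of a matrix is the supremum of the original norms of the columns
obtained by multiplying it by scalar unit vectors. So the new matrix unit balls
are $\sigma(\fA,E)$ closed, and $\fA$ is a dual operator space with this weak-$*$
topology \cite[Lemma~1.6.4]{BLM}. Left multiplication by $A\in\fA$ is implemented
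in the embedding by $\bigoplus A$, so it is a left multiplier of this operator
space. Every left multiplier of a dual operator space is weak-$*$ continuous
\cite[Theorem~4.1]{BM1}.
\end{proof}

We turn to unitary operators $U\in\fA$. We do not assume that $U^*$ belongs to
$\fA$; the model is an inner function acting on $L^2(\bT)$. The next lemma is an
analogue of the Jordan module property of positive projections due to Effros and
St{\o}rmer \cite{ES}.

\begin{lem}\label{L:Jordan}
If $U\in\fA$ is a unitary operator, then the maps $A\mapsto UA+AU$ and
$A\mapsto UAU$ are $\sigma(\fA,E)$ continuous.
\end{lem}

\begin{proof}
Let $X\in\ker Q$ with $\|X\|\le1$. We must show that $B_1=Q(UX+XU)$ and
$B_2=Q(UXU)$ vanish. For $\zeta\in\bT$, put $D=U-\zeta$ and
\[
 C_\zeta=Q(DXD)=B_2-\zeta B_1 .
\]
Since $D=-\zeta D^*U$, we have
$\re(\lambda DXD)\le D^*D=\re(2-2\bar\zeta U)$ whenever $|\lambda|=1$. So
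$|\ip{C_\zeta\xi,\xi}|\le\|D\xi\|^2$ by Lemma~\ref{L:basic}(1). Polarizing and
rescaling, we get
\begin{equation}\label{E:twosided}
 |\ip{C_\zeta\xi,\eta}|\le2\|(U-\zeta)\xi\|\,\|(U-\zeta)\eta\| .
\end{equation}

Partition $\bT$ into $N\ge4$ arcs of length $\delta=2\pi/N$, and let
$P_1,\dots,P_N$ be the corresponding spectral projections of $U$. If $\zeta$ lies
in the $j$th arc, then \eqref{E:twosided} gives $\|P_jC_\zeta\|\le4\delta$. Since
$\|B_1\|\le2$, it follows that $\|P_j(B_2-UB_1)\|\le6\delta$. Therefore
$\|B_2-UB_1\|^2\le36N\delta^2$, which tends to $0$. So $B_2=UB_1$, and similarly
$B_2=B_1U$.

Thus $B_1$ commutes with $U$ and with each $P_j$, and $C_\zeta=(U-\zeta)B_1$.
Choose $\zeta$ whose distance from every point of the $j$th arc lies between
$\delta/2$ and $2\delta$. Then \eqref{E:twosided} gives
\[
 \tfrac\delta2\|B_1P_j\|\le\|P_jC_\zeta P_j\|\le8\delta^2 .
\]
Hence $\|B_1\|=\max_j\|B_1P_j\|\le16\delta$. So $B_1=0$, and then $B_2=0$.
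\end{proof}

Recall that $\fA$ is \textit{semiprime} if $B\fA B=0$ implies $B=0$. To pass from
the Jordan product to the associative one, we use a computation of the kind
introduced by Herstein \cite{Her}.

\begin{thm}\label{T:Sakai}
Let $\fA$ be a semiprime operator algebra which is the norm closed span of the
unitary operators that it contains. Then multiplication is separately continuous
for every predual $E$ of $\fA$. Consequently, there is an isometric isomorphism
of $\fA$ onto a weak-$*$ closed operator algebra which is a homeomorphism from
$\sigma(\fA,E)$ to the weak-$*$ topology.
\end{thm}

\begin{proof}
Let $X\in\ker Q$. By Lemma~\ref{L:Jordan}, $YX+XY\in\ker Q$ for all $Y\in\fA$.
Since $\ker Q$ is weak-$*$ closed, this extends to all $Y\in\fA^{**}$. So $\ker Q$
is a Jordan ideal and $Q$ is a Jordan homomorphism. In particular, $Q$ preserves
the products $YCY$ and $YCY'+Y'CY$.

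Fix $A\in\fA$, and put $B=Q(AX)=-Q(XA)$. For $C\in\fA$,
\begin{align*}
 -2BCB&=Q\big((AX)C(XA)+(XA)C(AX)\big)\\
 &=Q\big(A(XCX)A\big)+Q\big(X(ACA)X\big)=0 .
\end{align*}
Hence $B=0$. So $\ker Q$ is invariant under left and right multiplication by
$\fA$, which is the first assertion. The second holds for every operator algebra
with a predual for which the product is separately weak-$*$ continuous
\cite[Proposition~3.4]{BM2}.
\end{proof}

The hypotheses of Theorem~\ref{T:Sakai} hold for every unital C*-algebra. By
Marshall's theorem \cite{Mar}, they also hold for $M_n(H^\infty)$ acting on
$L^2(\bT,\bC^n)$.

In rank two and higher, Theorem~\ref{T:main} concerns only the Fock
representation. We do not know whether the \wot-closed algebra generated by an
arbitrary pair of commuting row isometries has a unique predual, even when each
row consists of a single isometry.

\end{document}
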